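\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Vanishing capillarity limit in one dimension with arbitrary capillarity coefficient, and the threshold for vacuum formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite-energy solution of the $1d$ compressible Navier-Stokes system with density bounded above and below is a strong limit of solutions of the Navier-Stokes-Korteweg system as the capillarity parameter $c$ tends to $0$. The viscosity $\mu$, the capillarity $\kappa$ and the pressure are arbitrary and unrelated. For a density of bounded variation with a jump, the error is exactly of order $c^{1/4}$. For a $\gamma$-law and $\mu=\rho^\alpha$, $0<\alpha\le1$, we give a condition on the data, allowing jumps of any sign and size, under which the solutions are global and their densities are bounded above and below uniformly in time and in small $c$. This extends a theorem of Burtea and Haspot, who obtained weak convergence for $\alpha<1/2$, $\kappa=\mu^2/\rho^3$ and jumps of one sign.

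We also show that our exponents are sharp. Vacuum can form in finite time from a positive $C^{0,\beta}$ density if $\beta<\alpha\le 1$, and from a positive Lipschitz density if $1<\alpha\le\gamma$.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the models}

A viscous capillary fluid on the real line, with density $\rho$ and velocity $u$, is described by
\begin{equation}\label{NSK}
\left\{\begin{array}{l}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)-\partial_x(\mu(\rho)\partial_xu)+\partial_xP(\rho)=c\,\partial_xK,
\end{array}\right.
\end{equation}
where $(\rho,u)\to(1,0)$ at infinity and
\[
K=\rho\kappa(\rho)\partial_{xx}\rho+\tfrac12\big(\rho\kappa'(\rho)-\kappa(\rho)\big)(\partial_x\rho)^2 .
\]
For $c=0$ this is the Navier-Stokes system (NS), in which an interface is a jump of the density carried by the flow. For $c>0$ it is the Navier-Stokes-Korteweg system (NSK) \cite{DS}, in which the jump is spread over a layer of width about $\sqrt c$.

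Burtea and Haspot \cite{BH} justified the limit $c\to0$ for discontinuous densities. For power laws their assumptions read
\begin{equation}\label{BH1}
\mu=\rho^\alpha,\quad 0<\alpha<\tfrac12,\qquad \kappa=\mu^2/\rho^3,\qquad P=\rho^\gamma,\quad \alpha+\gamma\ge2,
\end{equation}
and the NSK data must satisfy, uniformly in $c$, the one-sided bound
\begin{equation}\label{BH2}
u_0^c+r_1\partial_x\varphi(\rho_0^c)\le M_0,\qquad \varphi'=\mu/\rho^2,\quad r_1=\tfrac12(1+\sqrt{1-4c}).
\end{equation}
Thus all the jumps of the limit have the same sign. The convergence is weak-$\star$, without a rate. This leaves two questions.
\begin{enumerate}
\item[Q1] Does the limit hold with no relation between $\kappa$ and $\mu$ and no sign condition? At what rate?
\item[Q2] How degenerate can the viscosity be, and how rough the density, before vacuum appears?
\end{enumerate}
We answer both. The limit holds for \emph{arbitrary} $\mu,\kappa,P$ on the whole lifespan of the NS solution, with an optimal rate. For $\mu=\rho^\alpha$ with $\alpha\le1$, which includes the shallow water viscosity, this lifespan is infinite under a weak H\"older condition of order $\alpha$. The NSK solutions are then global as well for small $c$. Neither the order $\alpha$ nor the restriction $\alpha\le1$ can be relaxed.

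\subsection{A short review of known results}

\subsubsection{The Navier-Stokes system}

\paragraph{The constant viscosity case}
Large regular solutions go back to Kanel' and to Kazhikhov and Shelukhin \cite{KS}. Hoff \cite{Hoff} obtained global solutions without vacuum when $\rho_0$ and $1/\rho_0$ are merely bounded.

\paragraph{The density dependent case}
Let $\mu=\rho^\alpha$. Mellet and Vasseur \cite{MV} excluded vacuum for $H^1$ data and $\alpha<1/2$ by means of the Bresch-Desjardins (BD) entropy. Haspot \cite{Has} reached $\alpha\le1$ when the effective velocity $u_0+\partial_x\varphi(\rho_0)$ is also bounded. Larger exponents are treated in \cite{CDNP,BH20} under one-sided conditions on higher derivatives, and friction is studied in \cite{Pes}. In these works the density is continuous. Li, Li and Xin \cite{LLX} showed that a vacuum, if present in a weak solution on a bounded domain, disappears after a finite time.

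Theorem 1.1 of \cite{BH} asserts that for $0<\alpha<1/2$ no vacuum forms from finite-energy data with $\rho_0,1/\rho_0\in L^\infty$. Theorem \ref{T3} below is a counterexample to this assertion; see Remark \ref{rfalse}. We use no result of \cite{BH}.

\subsubsection{The Navier-Stokes-Korteweg system}

Global weak solutions in one dimension are constructed in \cite{GL,ABS}. Large global strong solutions are known when $\kappa$ is a suitable multiple of $\mu^2/\rho^3$ \cite{CH,BH22}, and for certain pairs of power laws; see \cite{CCDZ} and the recent account in \cite{Pes}. To our knowledge they are not known for the basic choice $\mu=\rho$, $\kappa=1$.

Rates for the limit $c\to0$ are available for regular solutions. Bian, Yao and Zhu \cite{BYZ} treat the three-dimensional Cauchy problem. Ling, Wen and Zhao \cite{LWZ} treat large $H^6$ data on a bounded interval, with constant $\mu$ and $\kappa$, on any fixed time interval. For discontinuous densities we know of no result beyond \cite{BH}.

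\subsection{Main results}

\subsubsection{The algebraic structure of the NSK system}

We use the mass variable $m$, defined by $dm=\rho\,dx-\rho u\,dt$, and the specific volume $\tau=1/\rho$. The subscripts $t,m$ denote derivatives, $\|\cdot\|$ is the norm of $L^2(\R)$, and $j_\delta\ge0$ is a standard mollifier supported in $(-\delta,\delta)$. Set
\[
\nu(\tau)=\rho\mu(\rho),\quad k(\tau)=\rho^5\kappa(\rho),\quad p(\tau)=P(\rho)-P(1),\quad e(\tau)=-\int_1^\tau p,\quad N(\tau)=\int_1^\tau\nu .
\]
Then \eqref{NSK} becomes
\begin{equation}\label{L}
\tau_t=u_m,\qquad u_t=\sigma_m,\qquad \sigma=\nu u_m-p-c\big(k\tau_{mm}+\tfrac12k'\tau_m^2\big).
\end{equation}
To obtain a primitive of the velocity which lies in $L^2$, put
\begin{equation}\label{U}
\ell=(1-\partial_m^2)^{-1}u(0,\cdot)\in H^2,\qquad U=-\ell'+\int_0^t\sigma\,ds,\qquad\text{so that}\quad u=\ell+U_m .
\end{equation}

The letter $J$ always denotes a compact interval of $(0,\infty)$ containing $1$. There is $c_J\in(0,1]$ such that, for $\tau\in J$ and $0\le c\le c_J$, the polynomial $X^2-\nu(\tau)X+ck(\tau)$ has real roots $a(\tau)<b(\tau)$ which satisfy, with $h=\frac12(a'b-ab')$,
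\begin{equation}\label{ab}
c/C_J\le a\le C_Jc,\qquad |a'|+|h|\le C_Jc,\qquad 1/C_J\le b\le C_J,\qquad |b'|\le C_J .
\end{equation}
Let $A(\tau)=\int_1^\tau a$ and define the \emph{effective potentials}
\[
Z=N(\tau)-A(\tau)-U,\qquad W=U-A(\tau).
\]
From $U_t=(a+b)\tau_t-p-ab\,\tau_{mm}-\frac12(ab)'\tau_m^2$ and $U_{mm}=\tau_t-\ell'$ we find
\begin{align}
Z_t-aZ_{mm}&=p-a\ell'+h\tau_m^2,\qquad b\tau_m=Z_m+U_m,\label{Z}\\
W_t-bW_{mm}&=-p+b\ell'+h\tau_m^2 .\label{W}
\end{align}
For $c=0$ we have $N(\tau)=Z+U$ and $Z_t=p(\tau)$. This is the change of variables of Andrews \cite{And} and Pego \cite{Pego}. Splitting the viscosity along two constant roots goes back to Slemrod \cite{Sle}. If $\kappa=\mu^2/\rho^3$, then $h=0$, and $\ell-Z_m$ and $\ell+W_m$ are the two effective velocities of \cite{BH}. Here we let the ratio of the roots depend on $\tau$. The price is the term $h\tau_m^2$, which is harmless because $h$ is no larger than a multiple of the small diffusion coefficient $a$.

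\subsubsection{Assumptions for the coefficients and the data}

Throughout, $\mu,\kappa,P\in C^2(0,\infty)$ and $\mu,\kappa>0$. Data $(\tau_0,u_0)$ are \emph{admissible} if $\tau_0>0$, $\tau_0^{\pm1}\in L^\infty$ and $\tau_0-1,u_0\in L^2$. When $c>0$ we also require $\tau_0'\in L^2$. A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{L} with
\[
\tau^{\pm1}\in L^\infty,\qquad \tau-1,\ u\in C([0,T];L^2),\qquad u_m,\ c\tau_{mm}\in L^2(0,T;L^2).
\]
Admissible data generate a unique maximal solution (Proposition \ref{local}). We denote its lifespan by $T_c$, so that $T_0$ refers to the NS system.

We approximate admissible NS data $(\tau_0,u_0)$ by admissible NSK data $(\tau_0^c,u_0^c)$ such that
\begin{equation}\tag{$D_1$}\label{D1}
\|\tau_0^c-\tau_0\|+\|u_0^c-u_0\|\to0\quad\text{and}\quad c\|\partial_m\tau_0^c\|^2=O(1)\qquad\text{as }c\to0 .
\end{equation}
We also ask that no new spikes be created: for each $\delta>0$ and all sufficiently small $c$,
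\begin{equation}\tag{$D_2$}\label{D2}
\essinf_{|q-m|<\delta}\tau_0(q)-\delta\le\tau_0^c(m)\le\esssup_{|q-m|<\delta}\tau_0(q)+\delta\qquad\text{for all }m\in\R .
\end{equation}
These conditions do not restrict $(\tau_0,u_0)$, since they hold for $(j_{\sqrt c}*\tau_0,u_0)$. With $\Delta_yg=g(\cdot+y)-g$, set
\[
\omega(r)=r+\sup_{|y|\le r}\|\Delta_y\tau_0\|,\qquad
\eps_c=\|\tau_0^c-\tau_0\|+\|u_0^c-u_0\|_{H^{-1}}+\omega(\sqrt c).
\]
Under \eqref{D1}, $\eps_c\to0$.

For the global results we assume that, for some $d>0$,
\begin{equation}\tag{$\mu_\alpha$}\label{mu}
P=\rho^\gamma\ \text{ with }\gamma\ge1,\qquad \mu(\rho)\ge d\min\{\rho^\alpha,1\},\qquad \sup_{(0,1]}\mu<\infty .
\end{equation}
Let $\psi'(\rho)=\mu(\rho)/\rho$, normalized so that $\psi(0+)$ is $0$ or $-\infty$. Note that $\psi(\rho)=\psi(1)-N(\tau)$. The function
\[
V_0(m)=\psi(\rho_0(m))+\int_0^mu_0
\]
is a primitive of the initial effective velocity. Our condition says that it has no thin wells: there is $M\ge1$ such that, for a.e.\ $m$ and all $r\in(0,1]$,
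\begin{equation}\tag{$H_\alpha$}\label{H}
\big|\{q:\ |q-m|<r,\ V_0(q)\le V_0(m)+Mr^\alpha\}\big|\ge r/M .
\end{equation}

\begin{remark}
Condition \eqref{H} holds if $V_0(q)-V_0(m)\le M(q-m)^\alpha$ for $0<q-m<1$. It also holds if $\R$ is divided into intervals of length bounded below on which $V_0$ is uniformly $C^{0,\alpha}$, whatever the jumps between them. The term $\int_0^mu_0$ plays no role if $\alpha\le1/2$, or if $\alpha\le1$ and $u_0\in L^\infty$.
\end{remark}

\subsubsection{Statement of the main results}

The first result requires no structure of the coefficients. In particular the pressure need not be monotone.

\begin{theorem}\label{T1}
Assume \eqref{D1} and \eqref{D2}, and let $(\bar\tau,\bar u)$ and $(\tau^c,u^c)$ be the solutions of the NS and NSK systems. Let $0<T<T_0$, and let the interior of $J$ contain the essential range of $\bar\tau$ on $[0,T]\times\R$. Then for all small $c$ we have $T_c>T$, $\tau^c\in J$ on $[0,T]\times\R$, and
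\begin{equation}\label{rate}
\sup_{t\le T}\|\tau^c-\bar\tau\|^2+\int_0^T\big(\|u^c-\bar u\|^2+c\|\tau^c_m\|^2\big)dt\le C\eps_c^2 ,
\end{equation}
with $C$ independent of $c$. If $\tau_0$ has finite total variation and at least one jump, and $(\tau_0^c,u_0^c)=(j_{\sqrt c}*\tau_0,u_0)$, then
\begin{equation}\label{opt}
C^{-1}c^{1/4}\le\sup_{t\le T}\|\tau^c-\bar\tau\|\le Cc^{1/4}.
\end{equation}
\end{theorem}

The second result gives global solutions, with bounds that do not deteriorate in time.

\begin{theorem}\label{T2}
Let \eqref{mu} hold with $0<\alpha\le1$, and let $\kappa$ be arbitrary. Assume \eqref{D1}, \eqref{D2}, and either \eqref{H} or $\psi(0+)=-\infty$. Then there are $c_0,C>0$ such that $T_c=\infty$ for $0\le c\le c_0$ and
\[
C^{-1}\le\bar\tau,\ \tau^c\le C\qquad\text{on }[0,\infty)\times\R .
\]
In particular the conclusions of Theorem \ref{T1} hold for every $T>0$.
\end{theorem}

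\begin{remark}
The results transfer to Eulerian variables. In our class $u\in L^1(0,T;L^\infty)$, so $(t,x)\mapsto(t,m)$ is bi-Lipschitz after a reparametrization of time. The weak forms of \eqref{NSK} and \eqref{L} are then equivalent by the usual change of variables \cite{Wag}. The particle positions $\int_0^tu^c(s,0)ds+\int_0^m\tau^c(t,q)dq$ are uniformly bi-Lipschitz in $m$, and they converge locally uniformly by \eqref{rate} and the energy estimate. Hence the Eulerian densities converge in $C([0,T];L^2)$ and the velocities in $L^2(0,T;L^2)$.
\end{remark}

\begin{remark}
The data of \cite[Theorem 1.3]{BH} satisfy our hypotheses. They converge in $L^2$, with uniformly bounded energies and $(\rho_0^c)^{\pm1}$, which gives \eqref{D1}. In the mass variable \eqref{BH2} reads $u_0^c+r_1\partial_m\psi(\rho_0^c)\le M_0$. Letting $c\to0$ gives $\partial_mV_0\le M_0$, hence \eqref{H} for all $\alpha\le1$. It also gives $\tau_0^c(m)\le\tau_0^c(q)+C\sqrt{q-m}$ for $0<q-m<1$. Averaging over $q\in(m,m+s)$ yields
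\[
\tau_0^c(m)\le\esssup_{(m,m+s)}\tau_0+C\sqrt s+s^{-1/2}\|\tau_0^c-\tau_0\| .
\]
This is the upper bound in \eqref{D2}, and averaging on the left gives the lower bound. So the limit theorem of \cite{BH} holds, with strong convergence, when \eqref{BH1} is replaced by $0<\alpha\le1$, any $\kappa$ and any $\gamma\ge1$.
\end{remark}

The last result shows that the exponents in Theorem \ref{T2} are sharp.

\begin{theorem}\label{T3}
Let $\mu=\rho^\alpha$ and $P=\rho^\gamma$, with $\gamma\ge1$ and $0<\alpha\le\gamma$. Let $0<\beta<\alpha$, $\beta\le1$, and let $u_0\in C_c^\infty(\R)$ satisfy $u_0'(0)>1$. Define
\[
\rho_0(m)^\alpha=\min\big\{1,\ \eps+|m/\eps|^\beta\big\}.
\]
For all small $\eps>0$, the NS solution has lifespan $T_0\le\sqrt\eps$, and $\inf_m\rho(t,m)\to0$ as $t\to T_0$.
\end{theorem}

\begin{remark}
These densities are bounded below and belong to $C^{0,\beta}$. Thus \eqref{H} cannot be replaced by $(H_\beta)$ for any $\beta<\alpha$. If $1<\alpha\le\gamma$ we may take $\beta=1$, and then the data even satisfy \eqref{BH2}. If $\alpha>1/2$ we may take $\beta>1/2$, so that $\rho_0-1\in H^1$. Hence a finite BD entropy does not prevent vacuum beyond $\alpha=1/2$.
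\end{remark}

\begin{remark}\label{rfalse}
For $\alpha<1/2$, Theorem \ref{T3} contradicts \cite[Theorem 1.1]{BH}; we refer to the arXiv version of April 2021. In the proof of part 2 of Lemma 2.5.1 there, the damping factor in front of the initial effective velocity is omitted. This is legitimate only where that velocity is nonnegative.
\end{remark}

\section{Proof of the main results}

After the energy estimates and the local theory, we compare the two systems in $L^2$, assuming that both specific volumes stay in a fixed interval $J$. This makes the potentials $U$ uniformly close. A maximum principle for $Z$ then shows that the NSK solution cannot leave $J$, which proves Theorem \ref{T1}. In Section \ref{sNS} we bound the NS density uniformly in time. In Section \ref{sglobal} we transfer this bound to the NSK system.

We often use $\|g\|_\infty^2\le\|g\|\,\|g_m\|$. We write $\X_T=H^1(0,T;L^2)\cap L^2(0,T;H^2)$, and we include $\sup_t\|\cdot\|_{H^1}$ in its norm. For any solution $U\in\X_T$. If $c>0$, then $\tau-1$, and hence $Z$ and $W$, also belong to $\X_T$. This justifies the energy computations below.

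\subsection{Basic energy estimates}

Multiplying the momentum equation by $u$ gives
\begin{equation}\label{energy}
\frac{d}{dt}\int\Big(\frac{u^2}2+e(\tau)+\frac c2k\tau_m^2\Big)+\int\nu u_m^2=0 .
\end{equation}
We call the first integral the energy. We say that a solution has \emph{size} $(J,M)$ if $\tau$ takes its values in $J$ and $\|\tau-1\|+\|u\|+\sqrt c\|\tau_m\|\le M$ at the initial time. Constants depending on $T$ are taken nondecreasing in $T$.

\begin{lemma}\label{basic}
For a solution of size $(J,M)$ on $[0,T]$ with $0\le c\le1$, there is $C=C(J,M,T)$ such that
\begin{gather*}
\sup_{t\le T}\big(\|\tau-1\|+\|u\|+\sqrt c\|\tau_m\|+\|U_m\|+\|U\|_\infty\big)+\int_0^T\big(\|u_m\|^2+\|U_m\|_\infty^2\big)\le C,\\
\|U(t)-U(s)\|_\infty\le C|t-s|^{1/4}.
\end{gather*}
\end{lemma}

\textit{Proof of Lemma \ref{basic}:} On $J$ we have $|e(\tau)|\le C(\tau-1)^2$. Add to \eqref{energy} a large multiple of $\frac d{dt}\|\tau-1\|^2=2\int(\tau-1)u_m$ and apply Gr\"onwall's lemma. Since $U_m=u-\ell$, this gives all the bounds except those on $U$ itself. Next,
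\begin{equation}\label{sigma}
\sigma=\nu u_m-p-c(k\tau_m)_m+\tfrac c2k'\tau_m^2,
\end{equation}
so $\|j_\delta*\sigma\|_\infty\le C(\delta^{-1/2}\|u_m\|+\delta^{-3/2})$ for $\delta\le1$. Therefore
\[
\|U(t)-U(s)\|_\infty\le C\big(\delta^{1/2}+\delta^{-1/2}|t-s|^{1/2}+\delta^{-3/2}|t-s|\big).
\]
Take $\delta=|t-s|^{1/2}$ for $|t-s|\le1$, and note that $\|U(0)\|_\infty\le CM$. $\Box$

\subsection{Existence of solutions in finite time}

\begin{proposition}\label{local}
For $0\le c\le 1$, admissible data generate a unique maximal solution, and $\tau\in C([0,T_c);L^\infty)$. If $T_c<\infty$, then $\tau$ does not stay in any interval $J$ on $[0,T_c)\times\R$.
\end{proposition}

\textit{Proof of Proposition \ref{local}:} By \eqref{U} it is equivalent to solve for $(\tau,U)$. Choose $J$ containing the essential range of $\tau_0$ in its interior, and let $T\le1$.

\emph{The case $c>0$.} The vector $Y=(\tau-1,U)$ must solve
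\[
Y_t-\mathcal A(\tau)Y_{mm}=\mathcal F(Y),\qquad
\mathcal A=\begin{pmatrix}0&1\\-ck&\nu\end{pmatrix},\qquad
\mathcal F=\begin{pmatrix}\ell'\\ \nu\ell'-p-\frac c2k'\tau_m^2\end{pmatrix}.
\]
The eigenvalues of $\mathcal A$ have positive real part. Thus $Q=\int_0^\infty e^{-s\mathcal A^\top}e^{-s\mathcal A}ds$ is positive definite, is $C^1$ in $\tau$, and satisfies $\mathcal A^\top Q+Q\mathcal A=\mathrm{Id}$. Test the linear system $Y_t-\mathcal A(\tau_0)Y_{mm}=F$ with $Y-(Q(\tau_0)Y_m)_m$. This gives
\[
\frac d{dt}\int\big(|Y|^2+QY_m\cdot Y_m\big)+\|Y_{mm}\|^2\le C\|F\|\,\|Y_{mm}\|+C(\|F\|+\|Y_{mm}\|)(\|Y\|+\|\tau_0'\|\,\|Y_m\|_\infty),
\]
and hence
\begin{equation}\label{maxreg}
\|Y\|_{\X_T}\le C\big(\|Y(0)\|_{H^1}+\|F\|_{L^2L^2}\big).
\end{equation}
The same holds uniformly for $(1-s)\mathrm{Id}+s\mathcal A$, $0\le s\le1$, so the linear system is solvable by the method of continuity. Moreover
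\[
\|Y-Y(0)\|_{L^\infty L^\infty}\le CT^{1/4}\|Y\|_{\X_T},\qquad \|Y_m\|_{L^4L^4}\le CT^{1/8}\|Y\|_{\X_T}.
\]
So on any fixed ball of $\X_T$ with prescribed initial value, the map $Y\mapsto(\mathcal A(\tau)-\mathcal A(\tau_0))Y_{mm}+\mathcal F(Y)\in L^2L^2$ has size and Lipschitz constant $O(T^{1/4})$. The contraction principle gives a unique solution, for a time depending only on $c$, the bounds of $\tau_0^{\pm1}$ and $\|\tau_0-1\|_{H^1}+\|u_0\|$. Lemma \ref{basic} then gives the continuation criterion.

\emph{The case $c=0$.} Modify $\nu$ and $p$ outside $J$ so that they are Lipschitz on $\R$ and $\nu^{\pm1}$ are bounded. Let $U^0=e^{t\partial_m^2}(-\ell')$. Given $U$ with $U(0)=-\ell'$ and $\|U-U^0\|_{\X_T}\le1$, solve
\begin{equation}\label{ode}
N(\tau)=N(\tau_0)+U-U(0)+\int_0^tp(\tau)\,ds .
\end{equation}
By Gr\"onwall's lemma, $U\mapsto\tau-1$ is Lipschitz from $\X_T$ to $C([0,T];L^2\cap L^\infty)$. Then solve
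\[
\widetilde U_t-\nu(\tau)\widetilde U_{mm}=\nu(\tau)\ell'-p(\tau),\qquad \widetilde U(0)=-\ell' .
\]
For this scalar equation \eqref{maxreg} holds with a merely measurable coefficient, as one sees by testing with $\widetilde U-\widetilde U_{mm}$. Solvability follows as before.

The source in the equation for $\widetilde U-U^0$ is $(\nu-1)U^0_{mm}+\nu\ell'-p$. It tends to $0$ in $L^2L^2$ as $T\to0$, uniformly in $U$. Hence the ball is preserved and $\|\widetilde U_{mm}\|_{L^2L^2}=o(1)$. The source for a difference $\widetilde U_1-\widetilde U_2$ is
\[
(\nu(\tau_1)-\nu(\tau_2))(\partial_m^2\widetilde U_2+\ell')-(p(\tau_1)-p(\tau_2)),
\]
whose norm is $o(1)\|U_1-U_2\|_{\X_T}$. So there is a unique fixed point. Differentiating \eqref{ode} gives $\tau_t=u_m$, and $\tau\in J$ for a short time. Every solution is such a fixed point for small $T$, which gives uniqueness. Finally, suppose that $T_0<\infty$ and that $\tau$ stays in some $J$. Lemma \ref{basic} gives $U\in\X_{T_0}$, so $(\tau,u)$ has an admissible limit at $T_0$ and can be continued. $\Box$

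\medskip
For $c=0$, equation \eqref{ode} holds for all $t$ and all $m$ outside a fixed null set. If $\tau_0$ is continuous, then $\tau$ is continuous and \eqref{ode} holds everywhere.

\subsection{A stability estimate}

\begin{proposition}\label{stab}
Let $0<c\le c_J$. Let $(\tau,u)$ and $(\bar\tau,\bar u)$ be NSK and NS solutions of size $(J,M)$ on $[0,T]$, with data $(\tau_0^c,u_0^c)$ and $(\tau_0,u_0)$. Then
\[
\sup_{t\le T}\big(\|\tau-\bar\tau\|^2+\|U-\bar U\|^2\big)+\int_0^T\big(\|u-\bar u\|^2+c\|\tau_m\|^2\big)\le C(J,M,T)\,\eps_c^2 .
\]
\end{proposition}

\textit{Proof of Proposition \ref{stab}:} Bars refer to the NS solution. We have $\bar Z_t=p(\bar\tau)$, $N(\bar\tau)=\bar Z+\bar U$ and $\|\Delta_y\bar U\|\le C|y|$. Gr\"onwall's lemma, applied forward and backward in time, gives
\begin{equation}\label{transl}
\|\Delta_y\bar\tau(t)\|+\|\Delta_y\bar Z(t)\|\le C\big(\|\Delta_y\bar\tau(s)\|+|y|\big),\qquad s,t\in[0,T].
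\end{equation}
Therefore $\widehat Z=j_{\sqrt c}*\bar Z$ satisfies
\begin{equation}\label{moll}
\|\widehat Z-\bar Z\|+\|\widehat Z_t-p(\bar\tau)\|+\sqrt c\,\|\widehat Z_m\|\le C\omega(\sqrt c)\le C\eps_c .
\end{equation}
Set $\zeta=Z-\widehat Z$ and $\eta=W-\bar U$. Since $\|\ell-\bar\ell\|_{H^1}=\|u_0^c-u_0\|_{H^{-1}}$ and $\|A(\tau)\|\le Cc$, both are initially $O(\eps_c)$ in $L^2$. From $N(\tau)-N(\bar\tau)=\zeta+\eta+2A(\tau)+\widehat Z-\bar Z$ we get
\begin{equation}\label{dtau}
\|\tau-\bar\tau\|\le C(\|\zeta\|+\|\eta\|+\eps_c).
\end{equation}

\emph{Estimate of $\zeta$.} We absorb the quadratic terms with an exponential test function, as in \cite{BMP}. Let $\Phi(s)=\theta^{-2}(\cosh\theta s-1)$, so that $|\Phi'|\le\Phi''/\theta$. By \eqref{Z},
\[
\frac d{dt}\int\Phi(\zeta)=-\int a\Phi''(\zeta)Z_m(Z_m-\widehat Z_m)+\int\Phi'(\zeta)\big(h\tau_m^2-a'\tau_mZ_m\big)+\int\Phi'(\zeta)\big(p(\tau)-\widehat Z_t-a\ell'\big).
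\]
The first term is at most $\frac12\int a\Phi''(\zeta)(\widehat Z_m^2-Z_m^2)$. By \eqref{ab} and $b\tau_m=Z_m+U_m$, the second is at most $\frac14\int a\Phi''(\zeta)(Z_m^2+U_m^2)$ if $\theta=\theta(J)$ is large. Lemma \ref{basic} gives $\|\zeta\|_\infty\le C$. Hence $1\le\Phi''(\zeta)\le C$, $|\Phi'(\zeta)|\le C|\zeta|$, and $\Phi(\zeta)$ is comparable to $\zeta^2$. Using \eqref{moll}, \eqref{dtau} and $c\le\eps_c^2$, we obtain, for some $d_J>0$,
\begin{equation}\label{ez}
\frac d{dt}\int\Phi(\zeta)+2d_J\,c\|\tau_m\|^2\le C\big(\|\zeta\|^2+\|\eta\|^2+\eps_c^2\big).
\end{equation}

\emph{Estimate of $\eta$.} By \eqref{W},
\[
\eta_t-b\eta_{mm}=(b(\tau)-\nu(\bar\tau))\bar u_m+b(\ell-\bar\ell)'-(p(\tau)-p(\bar\tau))+h\tau_m^2 .
\]
Multiply by $\eta/b(\tau)$. We have $|\partial_tb(\tau)|\le C|u_m|$, $|b(\tau)-\nu(\bar\tau)|\le C(|\tau-\bar\tau|+c)$ and $\int|h|\tau_m^2\le C\sqrt c\|\tau_m\|$. Thus
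\begin{align*}
\frac12\frac d{dt}\int\frac{\eta^2}b+\|\eta_m\|^2\le{}&C\|\eta\|_\infty\big(\|u_m\|\,\|\eta\|+\|\bar u_m\|\,\|\tau-\bar\tau\|+\sqrt c\|\tau_m\|\big)\\
&+C\|\eta\|\big(c\|\bar u_m\|+\eps_c+\|\tau-\bar\tau\|\big).
\end{align*}
By Young's inequality and \eqref{dtau}, the right-hand side is at most
\[
\tfrac12\|\eta_m\|^2+d_J\,c\|\tau_m\|^2+C\big(1+\|u_m\|^2+\|\bar u_m\|^2\big)\big(\|\zeta\|^2+\|\eta\|^2+\eps_c^2\big).
\]
Add \eqref{ez} and apply Gr\"onwall's lemma. The result follows from \eqref{dtau}, $U-\bar U=\eta+A(\tau)$ and $u-\bar u=\eta_m+a\tau_m+\ell-\bar\ell$. $\Box$

\subsection{Bounds for the effective potential and proof of Theorem \ref{T1}}

Fix $f\in C^2(\R)$, with $f'$ and $f''$ bounded, such that $f\circ N=p$ on $J$, and let $\theta=\sup f'$. The next lemma compares $Z$ with the solution of an ordinary differential equation.

\begin{lemma}\label{barrier}
Consider a solution of size $(J,M)$ on $[0,T]$ with $0<c\le c_J$. Let $\widehat U(t,m)$ and $\Theta_0(m)$, together with their first two $m$-derivatives, be continuous and bounded by $M'$. Let $\Theta_t=f(\Theta+\widehat U)$, $\Theta(0)=\Theta_0$. Then, for either sign,
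\[
\sup_m(Z-\Theta)_\pm(t)\le e^{\theta t}\sup_m(Z-\Theta)_\pm(0)+C\|U-\widehat U\|_{L^\infty L^\infty}+C'c,
\]
where $C=C(f,T)$ and $C'=C'(f,J,M,M',T)$.
\end{lemma}

\textit{Proof of Lemma \ref{barrier}:} The functions $\Theta,\Theta_t,\Theta_m,\Theta_{mm}$ are bounded by $C'$, and $p(\tau)=f(Z+U+A(\tau))$. By \eqref{ab} and \eqref{Z}, the function $\zeta=\pm(Z-\Theta)$ satisfies, on the set where it is positive,
\[
\zeta_t-a\zeta_{mm}\le\theta\zeta+C'\zeta_m^2+F(t),\qquad F=\|f'\|_\infty\|U-\widehat U\|_\infty+C'c\,(1+\|U_m\|_\infty^2).
\]
Let $y'=\theta y+F$ with $y(0)=\sup\zeta_+(0)$, and let $\xi=e^{-|m|}(\zeta-y)_+$. Testing with $e^{-|m|}\xi$ gives
\[
\frac12\frac d{dt}\|\xi\|^2+\int a\xi_m^2\le C'\int(1+|\tau_m|+|Z_m|)(|\xi_m|+\xi)\,\xi .
\]
For fixed $c$ we have $\inf a>0$ and $\tau_m,Z_m\in L^\infty L^2$. The right-hand side is thus at most $C_c(\|\xi_m\|+\|\xi\|)(\|\xi\|+\|\xi\|_\infty)$, and Young's inequality gives $\frac d{dt}\|\xi\|^2\le C_c\|\xi\|^2$. Since $\xi(0)=0$, we get $\zeta\le y$. Lemma \ref{basic} bounds $\int_0^TF$ as required. $\Box$

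\medskip
\textit{Proof of Theorem \ref{T1}:} Let $[\tau_-,\tau_+]$ lie in the interior of $J$ and contain the essential range of $\bar\tau$. By \eqref{D2}, $\tau_0^c$ stays at a positive distance from $\partial J$ for small $c$. Let $t_c$ be the supremum of the times $t<\min\{T,T_c\}$ such that $\tau^c\in J$ on $[0,t]\times\R$. By Proposition \ref{local}, $0<t_c<T_c$. Proposition \ref{stab} applies on $[0,t_c]$, and with Lemma \ref{basic} it gives $\|U-\bar U\|_\infty\le C\sqrt{\eps_c}$ there.

Fix $\delta\in(0,1)$ and apply Lemma \ref{barrier} with
\[
\widehat U=j_\delta*\bar U,\qquad\Theta_0=j_\delta*g-\widehat U(0),\qquad g(m)=\esssup_{|q-m|<2\delta}N(\tau_0(q)).
\]
The value $j_\delta*g(m)$ lies between the essential suprema of $N(\tau_0)$ over $|q-m|<\delta$ and over $|q-m|<3\delta$. Also, $|\widehat U(t,m)-\bar U(t,q)|\le C\sqrt\delta$ for $|q-m|<3\delta$. By \eqref{D2} we have $Z(0)-\Theta_0\le C(\sqrt\delta+\sqrt{\eps_c})$ for small $c$. Hence
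\[
Z\le\Theta+C(\sqrt\delta+\sqrt{\eps_c})+C_\delta c\qquad\text{on }[0,t_c]\times\R .
\]
For each $m$ there is a set of positive measure of points $q$ with $|q-m|<3\delta$ and $\Theta_0(m)\le\bar Z(0,q)+C\sqrt\delta$. Since $\bar Z_t=f(\bar Z+\bar U)$, Gr\"onwall's lemma gives $\Theta(t,m)\le\bar Z(t,q)+C\sqrt\delta$ for almost all of them. It follows that
\[
N(\tau^c)=Z+U+A(\tau^c)\le N(\tau_+)+C(\sqrt\delta+\sqrt{\eps_c})+C_\delta c .
\]
Essential infima give the symmetric lower bound in terms of $N(\tau_-)$. Choose first $\delta$ and then $c$ small. Then $\tau^c$ stays at a positive distance from $\partial J$ on $[0,t_c]$, so $t_c=T$. Proposition \ref{stab} now gives \eqref{rate}.

Under the assumptions for \eqref{opt} we have $\eps_c\le Cc^{1/4}$, which gives the upper bound. The jump gives $\|\Delta_y\tau_0\|\ge\sqrt y/C$ for small $y>0$. On the other hand $\|\Delta_y\bar\tau\|\le2\|\tau^c-\bar\tau\|+y\|\tau^c_m\|$. Average \eqref{transl} over $s$, with $t=0$, and use \eqref{rate}. We get
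\[
\sqrt y\le C\sup_{t\le T}\|\tau^c-\bar\tau\|+Cy\,c^{-1/4}.
\]
The choice $y=\sqrt c/(4C^2)$ gives the lower bound. $\Box$

\subsection{Upper and lower bounds for the density in the NS system}\label{sNS}

In this section $c=0$, \eqref{mu} holds with $0<\alpha\le\gamma$, and the energy is at most $E>0$. The constants do not depend on a lower bound for $\rho$. If $\rho\le\rho^*$, then
\begin{equation}\label{coef}
\nu+\rho^\gamma/\mu+\rho^{2\gamma}/\nu\le C(\rho^*),\qquad p(\tau)^2\le C(\rho^*)\,e(\tau).
\end{equation}

We write $\psi(t,m)$ for $\psi(\rho(t,m))$. In the spirit of \cite{And,Pego}, we compare two particles $m$ and $q$. Set
\[
I(t)=\int_m^qu(t,\cdot),\qquad D(t)=\psi(t,q)-\psi(t,m)+I(t),
\]
so that $D(0)=V_0(q)-V_0(m)$. By \eqref{ode},
\begin{equation}\label{Dode}
D'=\rho^\gamma(t,m)-\rho^\gamma(t,q)=-\lambda(t)(D-I),
\end{equation}
where $\lambda(t)>0$ is a value of $\gamma\rho^\gamma/\mu(\rho)$ between the two densities. Duhamel's formula gives, for $s\le t$,
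\begin{equation}\label{two}
\Big|\psi(t,q)-\psi(t,m)-e^{-\int_s^t\lambda}D(s)\Big|\le2\sup_{[s,t]}|I| .
\end{equation}
The next lemma turns such information into pointwise bounds.

\begin{lemma}\label{static}
Let $\rho=1/\tau$ satisfy $\int e(\tau)\le E$, and $|\psi(\rho(q))-\psi(\rho(m))|\le M$ for a.e.\ $(m,q)$ with $|q-m|\le1$.
\begin{enumerate}
\item[(a)] We have $\rho\le\rho^*(E,M)$. If $\psi(0+)=-\infty$, then also $\tau\le C(E,M)$.
\item[(b)] Let $\psi(0+)=0$ and $\alpha\le1$. Suppose that for a.e.\ $m$ and all $r\in(0,1]$ the inequality
\[
\psi(\rho(q))\le\psi(\rho(m))+M\big(r\log(\mathrm e/r)\big)^\alpha
\]
holds on a subset of $(m-r,m+r)$ of measure at least $r/M$. Then $\tau\le C(E,M)$.
\end{enumerate}
\end{lemma}

\textit{Proof of Lemma \ref{static}:} Every unit interval contains a set of positive measure on which $e(\tau)\le E$. Since $e\to\infty$ at $0$ and at $\infty$, we get $|\psi(\rho)|\le C(E,M)$ a.e. As $\psi(\infty)=\infty$, this proves (a).

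For (b), note that $\rho^\alpha\le C\psi(\rho)$ for $\rho\le\rho^*$. Let $z=\psi(\rho(m))^{1/\alpha}$. On the given subset, $\rho(q)\le C(z+r\log(\mathrm e/r))$. Using the nonincreasing rearrangement of $\tau$ on $(m-1,m+1)$, we obtain
\[
\int_0^1\frac{dr}{z+r\log(\mathrm e/r)}\le C\int_{m-1}^{m+1}\tau\le C\int_{m-1}^{m+1}(1+e(\tau))\le C .
\]
The left-hand side tends to $\infty$ as $z\to0$, so $z$ is bounded below. $\Box$

\medskip
The energy gives $|I|\le\sqrt{2E|q-m|}$, which is enough for $\alpha\le1/2$. To reach $\alpha=1$ we show that the velocity has Gaussian tails. Part (b) below is a version, for rough densities, of the disappearance of vacuum found in \cite{LLX}.

\begin{lemma}\label{vel}
Suppose that $\rho\le\rho^*$.
\begin{enumerate}
\item[(a)] If $\|u(s)\|_\infty\le M$ and $0\le t-s\le M$, then for all $m\in\R$ and $r\in(0,1]$
\begin{equation}\label{gauss}
\int_{m-r}^{m+r}|u(t,\cdot)|\le Cr\sqrt{\log(\mathrm e/r)},
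\end{equation}
with $C=C(E,\rho^*,M)$.
\item[(b)] Let $\psi(0+)=0$. There is $L_0=L_0(E,\rho^*)$ such that \eqref{gauss} holds with $C=C(E,\rho^*)$ whenever the solution is defined on $[t-L_0,t]$.
\end{enumerate}
\end{lemma}

\textit{Proof of Lemma \ref{vel}:} (a) For $\theta\ge1$ let $G(v)=\cosh\theta v-1-\theta^2v^2/2$. Define $G_n$ by $G_n''(v)=G''(\min\{|v|,n\})$ and $G_n(0)=G_n'(0)=0$. Then $G_n\uparrow G$ and $0\le G_n''\le\theta^2G_n+\theta^4v^2/2$. Since $\int G_n''(u)u_m=0$, \eqref{coef} gives
\[
\frac d{dt}\int G_n(u)=\int G_n''(u)\big(\rho^\gamma u_m-\nu u_m^2\big)\le\int G_n''(u)\frac{\rho^{2\gamma}}{4\nu}\le C\theta^2\int G_n(u)+C\theta^4 .
\]
Also $\int G(u(s))\le2E\theta^2e^{\theta M}$. Hence $\int G(u(t))\le e^{C\theta^2}$, and by Jensen's inequality
\[
\cosh\Big(\frac\theta{2r}\int_{m-r}^{m+r}|u|\Big)\le\frac1{2r}\int_{m-r}^{m+r}\cosh\theta u\le\frac{e^{C\theta^2}}r .
\]
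Take $\theta=\sqrt{\log(\mathrm e/r)}$.

(b) Let $T=T(E,\rho^*)$ be large and $L_0=T\lceil ET^5\rceil$. By \eqref{energy}, any time interval of length $L_0$ contains one of length $T$ on which $\iint\nu u_m^2\le T^{-5}$. Call it $[0,T]$. By \eqref{coef}, $\int_0^T\|\nu u_m\|\le CT^{-2}$ and $|\partial_tp(\tau)|\le C|\nu u_m|$. So $S(s)=\int_0^s\sigma$ satisfies, for $s\le T$,
\[
\|S(s)+s\,p(\tau(0))\|\le C/T,\qquad\|S_m(s)\|=\|u(s)-u(0)\|\le C .
\]
Let $\widetilde S(s)=S(s)-sS(T)/T$. Then $\|\widetilde S\|\le C/T$ and $\|S(T)\|\le CT$, so that
\[
\|\widetilde S(s)\|_\infty+\|S(T)/T\|_\infty\le CT^{-1/2}.
\]
By \eqref{ode}, $\partial_s(\psi+\widetilde S)=1-\rho^\gamma-S(T)/T$. For large $T$ this is at least $1/4$ wherever $\rho\le1/2$. Thus $\psi+\widetilde S$ is initially nonnegative, and it grows at rate at least $1/4$ whenever it is below $\psi(1/2)-CT^{-1/2}$. For large $T$ it follows that $\rho\ge1/4$ on $[T-1,T]\times\R$. There $\nu\ge1/C$, so $\|u(s)\|_{H^1}\le C$ for some $s\in[T-1,T]$. Now apply (a) from this time. $\Box$

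\begin{proposition}\label{NSglobal}
Under the assumptions of Theorem \ref{T2}, $T_0=\infty$, and $\bar\tau^{\pm1}$ are bounded on $[0,\infty)\times\R$.
\end{proposition}

\textit{Proof of Proposition \ref{NSglobal}:} We drop the bars. For $|q-m|\le1$, both $|D(0)|$ and $|I|$ are bounded. By \eqref{two} and Lemma \ref{static}(a), $\rho\le\rho^*$ on $[0,T_0)$, and $\tau$ is bounded if $\psi(0+)=-\infty$.

Let $\psi(0+)=0$, and choose $s\in(0,T_0)$ with $u(s)\in H^1$. On $[0,s]$ the function $\tau$ is bounded. Let $|q-m|<r\le1$. The two parts of Lemma \ref{vel} give $|I(t)|\le Cr\sqrt{\log(\mathrm e/r)}$, uniformly for $s\le t<T_0$. By \eqref{Dode} and \eqref{coef},
\[
D(s)\le\big(V_0(q)-V_0(m)\big)_++Cr\int_0^s\|u\|_\infty .
\]
For $q$ in the set given by \eqref{H}, inequality \eqref{two} therefore yields
\[
\psi(t,q)-\psi(t,m)\le C\big(r^\alpha+r\sqrt{\log(\mathrm e/r)}\big)\le C\big(r\log(\mathrm e/r)\big)^\alpha .
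\]
Lemma \ref{static}(b) bounds $\tau$ on $[s,T_0)$. In both cases Proposition \ref{local} gives $T_0=\infty$. $\Box$

\subsection{Global existence for small capillarity and proof of Theorem \ref{T2}}\label{sglobal}

In Theorem \ref{T1} the smallness of $c$ depends on $T$. To remove this dependence we show that, after a long time, the NSK density lies in an interval determined by the energy alone.

\begin{proposition}\label{absorb}
Let \eqref{mu} hold with $0<\alpha\le1$. For each $E>0$ there is an interval $J_E$ with the following property. For every $J$ there are $L,c_1>0$ such that any solution on $[0,L]$ with $0<c\le c_1$, energy at most $E$ and $\tau\in J$ satisfies $\tau(L,\cdot)\in J_E$.
\end{proposition}

\textit{Proof of Proposition \ref{absorb}:} \emph{Step 1: choice of $J_E$.} Consider an NS solution on $(-\infty,0]$ with energy at most $E$ and with $\tau$ in some interval $J$. In \eqref{two}, $\lambda$ is then bounded below and $D$ is bounded. Letting $s\to-\infty$ gives
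\[
|\psi(t,q)-\psi(t,m)|\le2\sup_{(-\infty,0]}|I| .
\]
Lemma \ref{static}(a) gives $\rho\le\rho^*(E)$, and also $\tau\le C(E)$ if $\psi(0+)=-\infty$. If $\psi(0+)=0$, Lemmas \ref{vel}(b) and \ref{static}(b) give $\tau\le C(E)$. So $\tau$ lies in a compact interval depending only on $E$. Let $J_E$ contain this interval in its interior.

Suppose that the proposition fails for some $J$. After translations we obtain solutions $(\tau_n,u_n)$ on $[-n,0]$ with $c_n\to0$, energy at most $E$, $\tau_n\in J$ and $\tau_n(0,0)\notin J_E$.

\emph{Step 2: compactness.} Since $p'<0$, we can choose $f$ with $\theta=\sup f'<0$. Given $0<T<T'$, define the potentials $U_n,Z_n$ starting from time $-T'$. Apply Lemma \ref{barrier} with $\widehat U=j_\delta*U_n$ and $\Theta_n(-T')=0$. On $[-T,0]\times\R$ we get
\[
|N(\tau_n)-\Theta_n-U_n|\le C(J,E)e^{\theta(T'-T)}+C_{T'}\sqrt\delta+C_{T',\delta}\,c_n .
\]
For fixed $T'$ and $\delta$, the functions $\Theta_n+U_n$ are bounded and equicontinuous, by Lemma \ref{basic}. The right-hand side is arbitrarily small if we take $T'$ large, then $\delta$ small, then $n$ large. Hence, along a subsequence, $\tau_n\to\tau$ locally uniformly on $(-\infty,0]\times\R$. We may also assume that $u_n\rightharpoonup u$ in $L^2(-T,0;H^1)$ for every $T$.

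\emph{Step 3: the capillary stress vanishes.} Start the potentials at time $-T$ and omit the index $n$. Equation \eqref{Z} reads $Z_t=(aZ_m)_m+R$, where $R=p-a\ell'+h\tau_m^2-a'\tau_mZ_m$. By Lemma \ref{basic}, $R$ is bounded in $L^\infty(-T,0;L^1+L^\infty)$ and $\|aZ_m\|\le C\sqrt{c_n}$. The function $\zeta=Z-j_\delta*Z$ solves
\[
\zeta_t=(aZ_m)_m-j_\delta'*(aZ_m)+R-j_\delta*R .
\]
Multiply by $\chi\zeta$, where $0\le\chi\in C_c^\infty((-T,0)\times\R)$, and integrate by parts. This gives
\[
\iint\chi\,aZ_m^2\le C_\chi\sup_{\operatorname{supp}\chi}|\zeta|+C_{\chi,\delta}\sqrt{c_n}.
\]
The sequences $\tau_n$ and $U_n$ are locally equicontinuous, so the first term tends to $0$ with $\delta$, uniformly in $n$. Since $c_n\tau_m^2\le C(aZ_m^2+c_nU_m^2)$, we conclude that $c_n(\partial_m\tau_n)^2\to0$ in $L^1_{loc}((-\infty,0)\times\R)$.

We can now pass to the limit in \eqref{L}, with $\sigma$ written as in \eqref{sigma}. The limit is an NS solution on $(-\infty,0]$, continuous in time with values in $L^2$ because $\tau_t\in L^2_{loc}L^2$ and $u_t\in L^2_{loc}H^{-1}$. Its energy is at most $E$, and $\tau$ is continuous with values in $J$. By Step 1, $\tau(0,0)$ lies in the interior of $J_E$. This contradicts $\tau_n(0,0)\notin J_E$. $\Box$

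\medskip
\textit{Proof of Theorem \ref{T2}:} By \eqref{D1} and \eqref{D2}, the initial energies are at most some $E$ for small $c$. By Proposition \ref{NSglobal}, we can choose $J$ whose interior contains $J_E$ and the essential range of $\bar\tau$ on $[0,\infty)\times\R$. Let $L,c_1$ be given by Proposition \ref{absorb}. By Theorem \ref{T1}, there is $c_0\le c_1$ such that $\tau^c\in J$ on $[0,L]\times\R$ for $0<c\le c_0$.

Let $t_c\ge L$ be the supremum of the times $t<T_c$ such that $\tau^c\in J$ on $[0,t]\times\R$. If $t_c$ were finite, then $t_c<T_c$, and Proposition \ref{absorb} applied on $[t_c-L,t_c]$ would give $\tau^c(t_c,\cdot)\in J_E$. By continuity $\tau^c$ would stay in $J$ beyond $t_c$. Hence $t_c=T_c=\infty$. $\Box$

\begin{remark}
Our $c_0$ depends on the data and is not explicit. For the capillarity $\kappa=\mu^2/\rho^3$ of \cite{BH}, and \eqref{mu} with $\alpha\le1$, we have $T_c=\infty$ for all $c\in(0,1/4)$ and all admissible data. Indeed, with $r_0=1-r_1$, the effective velocities $v_i=u+r_i\psi_m$ solve $\partial_tv_i=((1-r_i)\nu\partial_mv_i-p)_m$. The energy bounds $\psi_m$ and $v_i$ in $L^2$, so Lemma \ref{static}(a) bounds $\rho$. The proof of Lemma \ref{vel}(a) applies to both $v_i$, starting from a time at which they lie in $H^1$. It gives \eqref{gauss} for $\psi_m=(v_1-v_0)/(r_1-r_0)$ on bounded time intervals, and Lemma \ref{static}(b) bounds $\tau$ there.
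\end{remark}

\section{Formation of vacuum}

The condition $u_0'(0)>1$ puts the fluid near the origin under tension. The light layer $\mathcal L=(-\eps,\eps)$ could relieve the tension only by expanding. Because $\beta<\alpha$, its volume remains $O(\eps)$ as long as the density at its centre is positive. The dependence of breaking on the shape of the initial minimum is familiar from inertia-free models of fibre drawing; compare \cite{DOW}.

Below, $c=0$, $\psi=\rho^\alpha/\alpha$, and the constants are independent of $\eps$. Since $\int_{\mathcal L}\tau_0\le C\eps$, the energy is bounded. By \eqref{two} and Lemma \ref{static}(a) we have $\rho\le C$, so \eqref{coef} holds and $\lambda\le C$. In particular $\|U(t)-U(s)\|\le C|t-s|^{1/2}$ for $s,t<\min\{T_0,1\}$. Together with $\|U_m\|\le C$ and \eqref{ode}, this gives
\begin{equation}\label{hold}
\|\psi(t)-\psi(s)\|_\infty\le C|t-s|^{1/4}.
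\end{equation}
If $T_0\le1$, then $\inf_m\rho(t,m)$ has a limit as $t\to T_0$, and this limit is $0$ by Proposition \ref{local}. It is therefore enough to reach a contradiction, for small $\eps$, from the assumption
\[
T_0>T:=\sqrt\eps .
\]
By \eqref{hold}, $|\tau-1|\le CT^{1/4}\le1/2$ on $[0,T]\times(\R\setminus\mathcal L)$.

\subsection{Estimates for the layer and for the velocity}

\begin{lemma}\label{thin}
For small $\eps$ and $t\le T$, we have $\int_{\mathcal L}\tau(t,m)\,dm\le C\eps$.
\end{lemma}

\textit{Proof of Lemma \ref{thin}:} We first claim that, as $\eps\to0$,
\begin{equation}\label{small}
\Big|\int_0^mu(t,\cdot)\Big|\le o(1)\,|m/\eps|^\beta\qquad\text{uniformly on }[0,T]\times\mathcal L .
\end{equation}
If $\beta<1$, Lemma \ref{vel}(a) bounds the left-hand side by $C|m|^\beta$, and \eqref{small} follows.

Let $\beta=1$. By \eqref{Dode}, $|D(t)|\le|D(0)|+C\int_0^t|I|$. Thus $\psi(t,\cdot)$ is Lipschitz for a.e.\ $t$, and
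\[
\|p(\tau)_m\|_\infty\le C\|\psi_m\|_\infty\le C\Big(\frac1\eps+\|u(t)\|_\infty+\int_0^t\|u\|_\infty\Big)\in L^1(0,T).
\]
Let $y(t)=\|u_0\|_\infty+\int_0^t\|p(\tau)_m\|_\infty$. Testing $u_t-(\nu u_m)_m=-p(\tau)_m$ with $(\pm u-y)_+$ shows that $\|u(t)\|_\infty\le y(t)$. By Gr\"onwall's lemma, $\|u\|_\infty\le C(1+T/\eps)\le C\eps^{-1/2}$, which again gives \eqref{small}.

On $\mathcal L$ we have $\rho_0(m)^\alpha-\rho_0(0)^\alpha\ge(1-\eps)|m/\eps|^\beta$. Apply \eqref{two} to the particles $0$ and $m$, and use $\rho(t,0)>0$. We obtain
\[
\rho(t,m)^\alpha\ge\big(e^{-CT}(1-\eps)-o(1)\big)|m/\eps|^\beta\ge\tfrac12|m/\eps|^\beta .
\]
Since $\beta<\alpha$, integrating $1/\rho$ over $\mathcal L$ gives the result. $\Box$

\begin{lemma}\label{close}
Let $w=u-u_0$ and $Y(t)=\|w\|^2+\int_{\R\setminus\mathcal L}(\tau-1)^2$. For small $\eps$, we have $Y\le C\eps$ on $[0,T]$.
\end{lemma}

\textit{Proof of Lemma \ref{close}:} Write $\sigma=\nu w_m+u_0'+R$, where $R(m,\tau)=(\nu(\tau)-1)u_0'(m)-p(\tau)$. Then
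\[
\frac12Y'+\int\nu w_m^2=\int u_0''w-\int Rw_m+\int_{\R\setminus\mathcal L}(\tau-1)(w_m+u_0').
\]
Outside $\mathcal L$ we have $|R|\le C|\tau-1|$ and $\nu\ge1/C$, so the terms containing $w_m$ are absorbed at the cost of $CY$. Inside $\mathcal L$ we use $w_m=\tau_t-u_0'$ and the boundedness of $R(m,z)$ for $z\ge1/C$:
\[
\Big|\int_0^tRw_m\,ds\Big|=\Big|\int_{\tau_0(m)}^{\tau(t,m)}R(m,z)\,dz-u_0'(m)\int_0^tR\,ds\Big|\le C\big(\tau(t,m)+\tau_0(m)+1\big).
\]
By Lemma \ref{thin}, the integral of this over $\mathcal L$ is at most $C\eps$. Hence $Y^*=\sup_{[0,T]}Y$ satisfies $Y^*\le C\eps+CT(Y^*+\sqrt{Y^*})$. Since $T=\sqrt\eps$, the lemma follows. $\Box$

\subsection{End of proof of Theorem \ref{T3}}

Let $m\notin\mathcal L$. Integrate the first equality in \eqref{Dode} over $[0,T]$, for the particles $0$ and $m$:
\[
N(\tau(T,m))=\psi(0,0)-\psi(T,0)+\int_0^mw(T,\cdot)+\int_0^T\big(\rho^\gamma(t,m)-\rho^\gamma(t,0)\big)dt .
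\]
Here $\psi(0,0)=\eps/\alpha$, $\psi(T,0)>0$ and $\|w\|\le CT$. Moreover $N(\tau)\ge(\tau-1)-C(\tau-1)^2$ for $|\tau-1|\le1/2$. Therefore
\[
\tau(T,m)-1\le T\big(1+CT^{1/4}+C\sqrt{|m|}\big)+C\eps+C(\tau(T,m)-1)^2 .
\]
Multiply by $j_r$, with $r\in(0,1)$, and integrate. Using Lemma \ref{close} outside $\mathcal L$ and Lemma \ref{thin} inside, we get
\[
\int j_r\,(\tau(T)-\tau_0)\le T\big(1+CT^{1/4}+C\sqrt r\big)+C_r\eps .
\]
On the other hand, the mass equation and Lemma \ref{close} give
\[
\int j_r\,(\tau(T)-\tau_0)=T\int j_ru_0'-\int_0^T\!\!\int j_r'w\ge T\int j_ru_0'-C_r\eps .
\]
Dividing by $T=\sqrt\eps$, we find
\[
\int j_ru_0'\le1+C\sqrt r+C\eps^{1/8}+C_r\sqrt\eps .
\]
Since $u_0'(0)>1$, this is false if we choose first $r$ and then $\eps$ small. $\Box$

\end{document}
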